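\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\diamond$\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ch}{\operatorname{ch}}

\title{\bf KNESER'S INEQUALITY IN HIGHER DIMENSIONS:\\
BETTI NUMBERS AND MAPPING DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the rational Betti numbers of a manifold must grow with the
degree of a map to a given locally symmetric manifold. Every closed arithmetic
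hyperbolic $2k$-manifold has a finite cover $M$ such that
$b_k(V)-b_k(M)\ge(|d|-1)|\chi(M)|$ for every map $V\to M$ of degree $d\neq0$,
with equality in infinitely many degrees. On the other hand, a target of
dimension at least 5 which is odd dimensional or has $b_1=0$ receives maps of
all degrees from manifolds with bounded Betti numbers. Together these results
decide the question, up to finite covers, for all irreducible arithmetic
manifolds of dimension at least 5 other than complex ball quotients.
\end{abstract}

\section*{Introduction}

In this paper, we bound the degree of a map onto a hyperbolic manifold by one
ordinary Betti number of its domain, and we show that for most other locally
symmetric targets no such bound exists. Manifolds are smooth, closed and
oriented, and are connected unless the contrary is stated. We write $b_j$ for
the rational Betti numbers.

Kneser \cite{Kn} proved that a map $V\to M$ of degree $d\neq 0$ between
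surfaces, with $M$ hyperbolic, satisfies
$b_1(V)-b_1(M)\ge (|d|-1)|\chi(M)|$. For a manifold $M$ of any dimension put
$$
\beta_M(d)=\min\Big\{\sum_j b_j(V)\ \Big|\ \hbox{there is a map $V\to M$ of
degree $d$}\Big\}.
$$
The question which concerns us comes out of Gromov's study of norms on homology
\cite{Gr}: {\em for which locally symmetric manifolds $M$, and in particular
for which hyperbolic ones, does $\beta_M(d)$ grow linearly in $d$?}

Gromov applied Lusztig's signature theorem for flat Hermitian bundles
\cite{Lu} to bound the number of critical points of a Morse function on $V$
from below by a multiple of $d$. Since a signature is at most the dimension of
the space which carries it, this method bounds cohomology with {\em twisted}
coefficients. The difficulty is to remove the twist. When $M$ is a product of
hyperbolic surfaces, the flat bundle can be deformed to the trivial one through
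complex flat bundles, and semicontinuity gives linear growth of $\beta_M$. We
regard that case as due to Gromov. Through the domination theorem of Gaifullin
\cite{Ga}, it extends to certain hyperbolic 4-manifolds. In general no such
deformation is available. One can reduce the bundle modulo a prime and
trivialize it on a finite cover, but this controls only homology with finite
coefficients, and we shall see that the growth of the latter can be entirely
due to torsion.

Our main result is the following. Let $M$ be a locally symmetric manifold of
noncompact type and dimension $2k$, with $\chi(M)\ne0$, and suppose that
$\pi_1(M)$ is residually $p$ for infinitely many primes $p$. We prove in
section 2 that every map $V\to M$ of degree $d\neq0$ satisfies
$$
b_k(V)-b_k(M)\ \ge\ (|d|-1)\,|\chi(M)|. \eqno(*)
$$
For $k=1$ this is Kneser's inequality. The hypothesis holds for a finite cover
of every even dimensional arithmetic hyperbolic manifold. We show in section 3
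that the cover can be chosen so that $(*)$ is an equality in infinitely many
degrees, and that
$$
\lim_{d\to\infty}\beta_M(d)/d=|\chi(M)|.
$$
To remove the twist we pass to von Neumann dimensions, where it has no effect
by a theorem of Boschheidgen and Jaikin-Zapirain \cite{BJ}. We return to
ordinary Betti numbers by means of L\"uck's approximation theorem \cite{L1} and
an estimate for $p$-covers which we take from Bergeron, Linnell, L\"uck and
Sauer \cite{BLLS}.

We also prove in section 3 that $\beta_M$ is {\em bounded} if $\dim M\ge5$ and
either $\dim M$ is odd or $b_1(M)=0$. The underlying principle, that homology
surgery does not see a perfect fundamental group, belongs to the theory of
Cappell and Shaneson \cite{CS}, Hausmann \cite{Ha}, and Hausmann and Vogel
\cite{HV}. We give a direct rational version which applies to maps of any
degree. It follows that an irreducible arithmetic manifold of dimension at least
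5, not covered by the complex ball, has a finite cover with unbounded $\beta$
exactly when it is real hyperbolic of even dimension. The answer depends on the
lattice and not only on the symmetric space: $\beta_M$ is linear for a product
of three hyperbolic surfaces and bounded for an irreducible quotient of the same
space. The cases which we do not settle are listed at the end of the paper.

\section{Preliminaries}

\subsection{Complexes over group rings}

Let $\Gamma$ be a finitely generated residually finite group. A {\em residual
chain} in $\Gamma$ is a decreasing sequence of normal subgroups $\Gamma_i$ of
finite index with trivial intersection. The group is {\em residually $p$} if it
has such a chain in which all indices are powers of $p$.

By a {\em finite complex} over $\Gamma$ we mean a bounded chain complex $C$ of
finitely generated free left $\Z\Gamma$-modules. Let $c_j$ be the rank of $C_j$
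and $A_j$ the matrix of the $j$-th differential. If $W$ is a finite dimensional
representation of $\Gamma$ over a field, and $W(A)$ is the matrix obtained by
applying it to the entries of $A$, put
$$
h^j(C;W)=\dim H^j({\rm Hom}_\Gamma(C,W))
=c_j\dim W-\rank W(A_j)-\rank W(A_{j+1}).
$$
A matrix $A$ over $\C\Gamma$ acts on a sum of copies of $\ell^2(\Gamma)$, and
$\rk_\Gamma A$ denotes the von Neumann dimension of the closure of its image.
The $L^2$-Betti numbers of $C$ are
$$
b_j^{(2)}(C;\Gamma)=c_j-\rk_\Gamma A_j-\rk_\Gamma A_{j+1}.
$$
On restriction to a subgroup of finite index they are multiplied by the index
\cite{L2}. We need two known theorems.

\begin{thm}[L\"uck \cite{L1}]\label{luck}
For every finite complex $C$ and every residual chain,
$$
b_j^{(2)}(C;\Gamma)=\lim_{i\to\infty}
\frac{h^j(C;\Q[\Gamma/\Gamma_i])}{[\Gamma:\Gamma_i]}.
$$
\end{thm}

Given $\sigma:\Gamma\to GL_m(\C)$ and a matrix $A$ over $\C\Gamma$, let
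$A^\sigma$ be the matrix over $\C\Gamma$ obtained by replacing each entry
$\sum a_\gamma\gamma$ by the $m\times m$ block
$\sum a_\gamma\sigma(\gamma)\gamma$.

\begin{thm}[Boschheidgen and Jaikin-Zapirain \cite{BJ}]\label{bj}
If $\Gamma$ is sofic, in particular if it is residually finite, then
$\rk_\Gamma A^\sigma=m\,\rk_\Gamma A$ for all $A$ and $\sigma$.
\end{thm}

It is essential for us that $\sigma$ need not be unitary. The next two lemmas
place the $L^2$-Betti numbers between twisted and untwisted Betti numbers.

\begin{lemma}\label{lower}
Let $W$ be a complex representation of $\Gamma$ of dimension $m$. For every
finite complex $C$ and every residual chain,
$$
\limsup_{i\to\infty}
\frac{h^j(C;W\otimes\C[\Gamma/\Gamma_i])}{[\Gamma:\Gamma_i]}
\le m\,b_j^{(2)}(C;\Gamma).
$$
\end{lemma}

\begin{pf}
We begin with the standard inequality of Kazhdan. Let $B$ be a matrix over
$\C\Gamma$, and $B_i$ its image in the representation $\C[\Gamma/\Gamma_i]$.
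Let $\mu_i$ be the eigenvalue counting measure of $B_i^*B_i$ divided by
$[\Gamma:\Gamma_i]$, and $\mu$ the spectral measure of $B^*B$ for the von
Neumann trace. These measures are supported in a common compact interval, and
each moment of $\mu_i$ equals that of $\mu$ for large $i$. So $\mu_i\to\mu$
weakly and $\limsup\mu_i(\{0\})\le\mu(\{0\})$, that is,
$$
\liminf_{i\to\infty}\frac{\rank B_i}{[\Gamma:\Gamma_i]}\ge\rk_\Gamma B.
$$
If $\sigma$ denotes the action on $W$, then the image of $A_j$ in
$W\otimes\C[\Gamma/\Gamma_i]$ is $(A_j^\sigma)_i$. Apply the inequality to
$A_j^\sigma$ and $A_{j+1}^\sigma$, and use Theorem \ref{bj}.
\end{pf}

\begin{lemma}[cf. \cite{BLLS}]\label{upper}
Let $C$ be a finite complex. If $\Gamma$ is residually $p$, then
$b^{(2)}_j(C;\Gamma)\le h^j(C;\F_p)$. If $\Gamma$ is residually $p$ for
infinitely many primes $p$, then $b^{(2)}_j(C;\Gamma)\le h^j(C;\Q)$.
\end{lemma}

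\begin{pf}
Let $P$ be a finite $p$-group which is a quotient of $\Gamma$. The module
$\F_p[P]$ has a filtration with $|P|$ trivial one dimensional quotients. The
universal coefficient theorem and the long exact sequences of the filtration
give
$$
h^j(C;\Q[P])\le h^j(C;\F_p[P])\le |P|\,h^j(C;\F_p).
$$
The first assertion now follows from Theorem \ref{luck}. The second follows
from the first, because $h^j(C;\F_p)=h^j(C;\Q)$ for all but finitely many $p$.
\end{pf}

\subsection{The signature of a flat Hermitian bundle}

Let $V$ be a manifold of dimension $2k$, possibly disconnected, and $E$ a flat
complex vector bundle on $V$ with a parallel nondegenerate Hermitian form. Cup
product gives nondegenerate pairings between $H^j(V;E)$ and $H^{2k-j}(V;E)$.
The pairing on $H^k(V;E)$, multiplied by $\sqrt{-1}$ when $k$ is odd, is
Hermitian. We denote its signature by $\sign(V;E)$. Choose an orthogonal
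splitting $E=E^+\oplus E^-$ into a positive and a negative subbundle. These
need not be flat.

\begin{thm}[Atiyah \cite{At}, Lusztig \cite{Lu}, Meyer \cite{Me}]\label{sig}
With a sign which depends only on $k$,
$$
\sign(V;E)=\pm\Big\langle L(V)\cup\sum_j2^j\ch_j(E^+-E^-),\,[V]\Big\rangle,
$$
where $L$ is the Hirzebruch class and $\ch_j$ is the component of degree $2j$
of the Chern character.
\end{thm}

\subsection{Surgery}

Let $M$ be a manifold of dimension $n\ge5$, and put $k=[n/2]$,
$\pi=\pi_1(M)$ and $Z=M\times BSO$. A {\em normal map} is a map $g:V\to Z$ from
an $n$-manifold whose second component classifies the stable normal bundle of
$V$. No condition is placed on the degree of the first component. We use the
following facts from Wall \cite[Chapters 1 and 5]{Wa}; see also Kreck
\cite{Kr}.

\begin{itemize}
\item[(S1)] Every normal map is normally bordant to a $k$-connected one.
\item[(S2)] For $x\in\pi_{k+1}(g)$, the boundary of $x$ is represented by an
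immersion of $S^k\times D^{n-k}$ in $V$. The immersion can be chosen so that,
whenever it is regularly homotopic to an embedding, surgery on that embedding
gives a normal bordism.
\item[(S3)] Let $n=2k\ge6$, $\pi_1(V)=\pi$ and $\epsilon=(-1)^k$, and give
$\Z\pi$ the involution $\bar\gamma=\gamma^{-1}$. Based immersed $k$-spheres
have intersection numbers $\lambda(x,y)\in\Z\pi$, which depend only on homotopy
classes, and self-intersection numbers
$\mu(x)\in\Z\pi/\{a-\epsilon\bar a\}$. They satisfy
$$
\lambda(ax,by)=a\lambda(x,y)\bar b,\qquad
\lambda(y,x)=\epsilon\overline{\lambda(x,y)},\qquad
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),
$$
and $\lambda(x,x)=\mu(x)+\epsilon\overline{\mu(x)}$ if the normal bundle of $x$
is trivial. A finite family on which $\lambda$ and $\mu$ vanish is regularly
homotopic to a family of disjoint embeddings.
\end{itemize}

Since we work rationally, the invariant $\mu$ can be ignored.

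\begin{lemma}\label{double}
Let $n=2k\ge6$ and let $g$ be $k$-connected. If $y_1,\dots,y_t\in\pi_{k+1}(g)$
satisfy $\lambda(y_i,y_j)=0$ for all $i$ and $j$, then the boundaries of
$2y_1,\dots,2y_t$ are represented by disjoint embedded spheres with trivial
normal bundles.
\end{lemma}

\begin{pf}
Represent $y_i$ as in (S2), and let $a\in\Z\pi$ represent $\mu(y_i)$. Then
$a+\epsilon\bar a=0$, so $2a=a-\epsilon\bar a$ and $2\mu(y_i)=0$. The connected
sum of two copies of the immersion has trivial normal bundle, and its
self-intersection number is $2\mu(y_i)+\lambda(y_i,y_i)=0$. Now apply (S3).
\end{pf}

\section{Twisted signatures and the Kneser inequality}

In this section, we construct a flat bundle whose signature per unit rank is
the Euler characteristic, and we deduce $(*)$ from it. Throughout,
$M=\Gamma\backslash X$ is a locally symmetric manifold of noncompact type, of
dimension $2k$, with $\chi(M)\neq0$. The group $\Gamma$ is finitely generated
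and linear, hence residually finite.

\subsection{A flat bundle which detects the Euler class}

\begin{prop}\label{bundle}
There are a subgroup $\Gamma_0$ of finite index in $\Gamma$ and a complex
representation $W$ of $\Gamma_0$, of finite dimension $m$ and preserving a
nondegenerate Hermitian form, such that the associated flat bundle $E$ on
$M_0=\Gamma_0\backslash X$ satisfies
$$
\sum_j2^j\ch_j(E^+-E^-)=\pm m\,e(TM_0)\quad\hbox{in } H^*(M_0;\R).
$$
\end{prop}

\begin{pf}
Write $X=G/K$, where $G$ is a connected real form of a simply connected complex
semisimple group $G_\C$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be
the Cartan decomposition. The centre of $G$ is finite, so by Selberg's lemma a
subgroup $\Gamma_0$ of finite index in $\Gamma$ lifts isomorphically to $G$.
Since $\chi(M)\ne0$, Hirzebruch proportionality shows that a maximal torus $T$
of $K$ is also maximal in the compact form $U\supset K$ of $G_\C$. The Cartan
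involution fixes $T$ pointwise, and is therefore ${\rm Ad}(t)$ for some
$t\in T$. Thus $e^\alpha(t)=1$ for compact roots $\alpha$, and $e^\alpha(t)=-1$
for noncompact ones. There are $k$ noncompact positive roots. Let $c$ be the
number of compact positive roots.

Let $W$ be the irreducible representation of $G_\C$ whose highest weight is half
the sum of the positive roots. By Weyl's formula its character is
$$
\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2}),
$$
and so $m=2^{k+c}$. Give $W$ a $U$-invariant inner product. As $t^2$ is central,
a multiple $J$ of the operator $t$ by a scalar of modulus one is a self adjoint
involution. Elements of $\mathfrak k$ are skew adjoint and commute with $J$,
while elements of $\mathfrak p$ are self adjoint and anticommute with $J$. Hence
$G$ preserves the Hermitian form $\langle Jv,w\rangle$.

The eigenspaces $W^\pm$ of $J$ are $K$-invariant, and we may take
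$E^\pm=(\Gamma_0\backslash G)\times_KW^\pm$. The character of $W^+-W^-$ at
$\tau\in T$ is the trace of $J\tau$. Translating the character of $W$ by $t$, we
find that it equals
$$
\eta\prod_{\alpha>0\ {\rm compact}}(e^{\alpha/2}+e^{-\alpha/2})
\prod_{\alpha>0\ {\rm noncompact}}(e^{\alpha/2}-e^{-\alpha/2})
$$
with $|\eta|=1$. Its coefficients are integers, so $\eta=\pm1$.

Pull back to $\Gamma_0\backslash G/T$. This is injective on real cohomology,
because the fibre $K/T$ has nonzero Euler characteristic. Identify each weight
with the first Chern class of its line bundle. The last formula is then the
Chern character of $E^+-E^-$, and its term of lowest degree is $\pm2^c$ times
the product of the noncompact positive roots. That product is $\pm e(TM_0)$,
and $M_0$ has no cohomology of higher degree. Therefore
$\ch(E^+-E^-)=\pm2^ce(TM_0)$, which gives the proposition.
\end{pf}

Fix $\Gamma_0$, $W$ and a residual chain $\Gamma_i$ in $\Gamma_0$, and put
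$M_i=\Gamma_i\backslash X$. For a map $f:V\to M$, let $f_i:V_i\to M_i$ be its
pullback to $M_i$. The manifold $V_i$ may be disconnected. All pullbacks of $E$
are again denoted by $E$. Let $C(V)$ be the cellular chain complex of the
$\Gamma$-covering of $V$ induced by $f$. It is a finite complex over $\Gamma$
and over $\Gamma_0$. Regarding it as a complex over $\Gamma_0$, we have by
Shapiro's lemma
\begin{equation}\label{shapiro}
h^j(C(V);W\otimes\C[\Gamma_0/\Gamma_i])=\dim H^j(V_i;E).
\end{equation}

\subsection{The main inequality}

\begin{thm}\label{main}
Let $V$ be a $2k$-manifold and $f:V\to M$ a map of degree $d\ne0$.
\begin{enumerate}
\item If $\Gamma$ is residually $p$, then $\dim H_k(V;\F_p)\ge|d|\,|\chi(M)|$.
\item If $\Gamma$ is residually $p$ for infinitely many primes $p$, then
$$
b_k(V)\ge|d|\,|\chi(M)|\qquad\hbox{and}\qquad
b_k(V)-b_k(M)\ge(|d|-1)\,|\chi(M)|.
$$
\end{enumerate}
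\end{thm}

\begin{pf}
Reversing the orientation of $V$ if necessary, assume $d>0$. Each $f_i$ has
degree $d$. The class in Proposition \ref{bundle} lies in the top degree, so
only the constant term of the $L$-class enters Theorem \ref{sig}. Thus
\begin{equation}\label{sigs}
|\sign(M_i;E)|=m\,|\chi(M_i)|,\qquad \sign(V_i;E)=d\,\sign(M_i;E).
\end{equation}
In particular $\dim H^k(V_i;E)\ge dm\,[\Gamma_0:\Gamma_i]\,|\chi(M_0)|$. By
(\ref{shapiro}) and Lemma \ref{lower}, we get
$b_k^{(2)}(C(V);\Gamma_0)\ge d\,|\chi(M_0)|$. Dividing by $[\Gamma:\Gamma_0]$
gives
$$
b_k^{(2)}(C(V);\Gamma)\ge d\,|\chi(M)|.
$$
Lemma \ref{upper} now yields part 1 and the first inequality of part 2.

For the second inequality, make $f$ cellular and let $C(f)$ be the mapping cone
of $C(V)\to C(M)$. For any coefficients there is an exact sequence
$$
H^k(M)\stackrel{f^*}{\longrightarrow}H^k(V)\longrightarrow H^{k+1}(C(f))
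\longrightarrow H^{k+1}(M)\stackrel{f^*}{\longrightarrow}H^{k+1}(V).
$$
The maps $f_i^*:H^*(M_i;E)\to H^*(V_i;E)$ multiply the duality pairings by $d$,
so they are injective in every degree. The same holds for $f^*$ with rational
coefficients. Hence
\begin{equation}\label{cone}
\begin{array}{rcl}
h^{k+1}(C(f);W\otimes\C[\Gamma_0/\Gamma_i])&=&\dim H^k(V_i;E)-\dim H^k(M_i;E),\\[3pt]
h^{k+1}(C(f);\Q)&=&b_k(V)-b_k(M),
\end{array}
\end{equation}
where $C(f)$ is regarded as a complex over $\Gamma_0$ in the first line and
over $\Gamma$ in the second.

The image of $f_i^*$ in $H^k(V_i;E)$ is a nondegenerate subspace of signature
$\sign(M_i;E)$. By (\ref{sigs}), its orthogonal complement has signature
$(d-1)\sign(M_i;E)$. The first line of (\ref{cone}) is the dimension of this
complement, so it is at least $(d-1)m\,|\chi(M_i)|$. As before, Lemma
\ref{lower} gives
$$
b_{k+1}^{(2)}(C(f);\Gamma)\ge(d-1)\,|\chi(M)|,
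$$
and we conclude by Lemma \ref{upper} and the second line of (\ref{cone}).
\end{pf}

The same bundle controls maps from manifolds of larger dimension. The degree is
then replaced by the signature of a fibre.

\begin{prop}
Suppose that $\Gamma$ is residually $p$ for infinitely many $p$. Let $V$ have
dimension $2k+4l$, and let $F$ be the preimage of a regular value of a smooth
map $f:V\to M$. Then $b_{k+2l}(V)\ge|\sign(F)|\,|\chi(M)|$.
\end{prop}

\begin{pf}
The manifold $F$ is also a regular fibre of $f_i$. It has trivial normal bundle,
and is dual to the pullback of the orientation class of $M_i$. Theorem
\ref{sig}, Proposition \ref{bundle} and Hirzebruch's signature theorem give
$$
\sign(V_i;E)=\pm m\,\chi(M_i)\,\langle L(F),[F]\rangle
=\pm m\,\chi(M_i)\sign(F).
$$
Apply (\ref{shapiro}) and Lemmas \ref{lower} and \ref{upper} in degree $k+2l$.
\end{pf}

\section{Applications to hyperbolic manifolds and the classification of
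locally symmetric targets}

In this section, we apply Theorem \ref{main} to hyperbolic manifolds and show
that it is sharp. We then construct maps of large degree from manifolds with
little rational homology, and combine the two results.

\subsection{Hyperbolic manifolds}

We say that a manifold is {\em virtually special} if a subgroup of finite index
in its fundamental group embeds in a finitely generated right-angled Artin
group. Arithmetic hyperbolic manifolds defined by quadratic forms are virtually
special, by Bergeron, Haglund and Wise \cite{BHW}. In even dimensions, every
arithmetic hyperbolic manifold is of this kind.

We also use the theorem of Borel \cite{Bo} that the $L^2$-Betti numbers of a
$2k$-dimensional locally symmetric manifold $M$ of noncompact type vanish
outside degree $k$. The remaining one is therefore $(-1)^k\chi(M)=|\chi(M)|$.

\begin{thm}\label{hyp}
Every virtually special hyperbolic $2k$-manifold, and in particular every
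arithmetic one, has a finite cover $M$ with the following properties.
\begin{enumerate}
\item Every map $V\to M$ of degree $d\neq0$ satisfies
$b_k(V)-b_k(M)\ge(|d|-1)|\chi(M)|$. The same is true with $M$ replaced by any of
its finite covers.
\item For every sufficiently large prime $d$, equality holds for some map
$V\to M$ of degree $d$.
\end{enumerate}
\end{thm}

\begin{pf}
Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}, and
finitely generated torsion-free nilpotent groups are residually $p$ for every
$p$ \cite{Gru}. So a subgroup of a right-angled Artin group is residually $p$
for every $p$. An even dimensional hyperbolic manifold has nonzero Euler
characteristic. Part 1 therefore follows from Theorem \ref{main}, for any
finite cover whose group embeds in a right-angled Artin group.

Such a group is virtually RFRS in the sense of Agol \cite{Ag}. Fisher \cite{Fi}
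proved that a virtually RFRS group of type ${\rm FP}_r(\Q)$, whose $L^2$-Betti
numbers vanish in degrees at most $r$, has a subgroup of finite index which
maps onto $\Z$ with kernel of type ${\rm FP}_r(\Q)$. We apply this with $r=k-1$.
After passing to a further finite cover, $M$ has an infinite cyclic cover
$M_\infty$ such that $H_j(M_\infty;\C)$ is finite dimensional for $j<k$.

For all large primes $d$, no nontrivial $d$-th root of unity is an eigenvalue of
the generating deck transformation on these spaces. By the Wang sequence, the
homology of $M$ with coefficients in a nontrivial character of $\Z/d$ then
vanishes in degrees below $k$. So the $d$-fold cyclic cover $V\to M$ has
$b_j(V)=b_j(M)$ for $j<k$, and by duality for all $j\neq k$. Consequently
$$
b_k(V)-b_k(M)=(-1)^k(\chi(V)-\chi(M))=(d-1)\,|\chi(M)|,
$$
which proves part 2.
\end{pf}

For example, every map to such an $M$ which induces an isomorphism on rational
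homology has degree $\pm1$.

\begin{cor}\label{limit}
Under the hypotheses on $M$ in part 2 of Theorem \ref{main},
$$
\lim_{d\to\infty}\beta_M(d)/d=|\chi(M)|.
$$
\end{cor}

\begin{pf}
Connected sums show that $\beta_M$ is subadditive, so the limit exists and is
the infimum of $\beta_M(d)/d$ over $d\ge1$. It is at least $|\chi(M)|$ by
Theorem \ref{main}. Along a residual chain, the total Betti number of the cover
divided by its degree tends to $|\chi(M)|$, by Theorem \ref{luck} and Borel's
theorem.
\end{pf}

\subsection{Maps of large degree with bounded Betti numbers}

Here $M$ is an arbitrary manifold. We start with the algebraic step. For a
matrix $A$ over a group ring, $A^*$ is its conjugate transpose and $A_0$ is the
matrix obtained by applying the augmentation to its entries.

\begin{lemma}\label{perfect}
Let $\pi$ be a finitely generated group with $H_1(\pi;\Q)=0$, and let $\Psi$ be
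an $r\times r$ matrix over $\Q\pi$ with $\Psi_0=0$. Then for some $N$ there are
matrices $R$, $U$, $B$ over $\Q\pi$, of sizes $r\times N$, $N\times r$ and
$N\times N$, such that
$$
\Psi=RU,\qquad BU=0,\qquad U_0=0,\qquad B_0={\rm Id}.
$$
\end{lemma}

\begin{pf}
Let $\gamma_1,\dots,\gamma_s$ generate $\pi$, and let $u$ be the column with
entries $u_a=\gamma_a-1$. These generate the augmentation ideal $I$ as a left
ideal. Since $I/I^2\cong H_1(\pi;\Q)=0$, we have $I=I^2=\sum_aIu_a$. So $u=Du$
for an $s\times s$ matrix $D$ with entries in $I$. Put $N=rs$. Let $U$ be block
diagonal with $r$ copies of $u$, and $B$ block diagonal with $r$ copies of
${\rm Id}-D$. Writing each entry of $\Psi$ as a left linear combination of the
$u_a$ gives $R$.
\end{pf}

\begin{thm}\label{bounded}
Let $M$ be a manifold of dimension $n\ge5$, and suppose that $n$ is odd or that
$b_1(M)=0$. Then for every integer $d$,
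$$
\beta_M(d)\le 4+2\sum_{j\le n/2}b_j(M\times BSO).
$$
\end{thm}

\begin{pf}
We use the notation of section 1.3, and homology has rational coefficients.
Start with any map $V\to M$ of degree $d$, for instance from a connected sum of
copies of $\pm M$. If $4$ divides $n$, take the connected sum with copies of
$\pm\C P^{n/2}$, mapped to a point, so that $\sign(V)=0$. Degree and signature
are bordism invariants, so by (S1) we may assume that the normal map $g:V\to Z$
is $k$-connected. Then $b_j(V)=b_j(Z)$ for $j<k$, and
$$
{\cal K}=\ker(H_k(V)\to H_k(Z))
$$
has codimension $b_k(Z)$. By the relative Hurewicz theorem, $\cal K$ is spanned
by the boundaries of elements of $\pi_{k+1}(g)$. In view of Poincar\'e duality,
it remains to reduce $b_k(V)$ without changing the lower Betti numbers.

First let $n=2k+1$. If ${\cal K}\ne0$, choose $x\in\pi_{k+1}(g)$ whose boundary
has nonzero class $[x]\in H_k(V)$. By general position and (S2), we can perform
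surgery on $x$ and obtain a normal map $V'\to Z$. It is again $k$-connected,
since up to homotopy the trace of the surgery arises from either end by
attaching a $(k+1)$-cell. Let $V^\circ$ be the complement in $V$ of the open
tube on which the surgery is performed. By duality, some class in $H_{k+1}(V)$
has nonzero intersection with $[x]$, so the exact sequence of $(V,V^\circ)$
gives $H_k(V^\circ)\cong H_k(V)$. Hence $H_k(V')\cong H_k(V)/\Q[x]$. After
finitely many steps ${\cal K}=0$ and $b_k(V)=b_k(Z)$, as required.

Now let $n=2k$, $b_1(M)=0$ and $\epsilon=(-1)^k$. The intersection form on
$H_k(V)$ has a totally isotropic subspace of dimension at least
$\frac12b_k(V)-2$. This is clear for odd $k$. For even $k$ it holds because the
signature is zero and every indefinite rational quadratic form in at least five
variables is isotropic. Intersecting this subspace with $\cal K$, we find
$x_1,\dots,x_r\in\pi_{k+1}(g)$, with
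\begin{equation}\label{r}
r\ge{\textstyle\frac12}b_k(V)-2-b_k(Z),
\end{equation}
whose homology classes are linearly independent and span a totally isotropic
subspace. Put $\Psi=\frac12(\lambda(x_i,x_j))$. Then $\Psi_0=0$ and
$(\lambda(x_i,x_j))=\Psi+\epsilon\Psi^*$. Let $N$, $R$, $U$, $B$ be given by
Lemma \ref{perfect}.

Perform $N$ surgeries on trivial $(k-1)$-spheres, which replaces $V$ by
$V_1=V\#N(S^k\times S^k)$. The new normal map $g_1$ is $k$-connected. Besides the
$x_i$, the module $\pi_{k+1}(g_1)$ contains elements $p_a,q_a$, $1\le a\le N$,
given by the new sphere factors. They are orthogonal to the $x_i$, and
$$
\lambda(q_a,p_b)=\delta_{ab},\qquad\lambda(p_a,p_b)=\lambda(q_a,q_b)=0.
$$
Regard $x$, $p$, $q$ as columns, and define columns of elements of
$\Q\otimes\pi_{k+1}(g_1)$ by
$$
y=x-Rq+U^*p,\qquad z=Bq.
$$
Their matrices of intersection numbers are
$$
\lambda(y,y)=\Psi+\epsilon\Psi^*-RU-\epsilon(RU)^*=0,\qquad
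\lambda(z,y)=BU=0,\qquad\lambda(z,z)=0.
$$
Their homology classes are $[y]=[x]-R_0[q]$ and $[z]=[q]$. These form a basis of
a totally isotropic subspace ${\cal L}\subset H_k(V_1)$ of dimension $r+N$.

Clear denominators and apply Lemma \ref{double}. We obtain $r+N$ disjoint
embedded $k$-spheres in $V_1$ with trivial normal bundles, which are null
homotopic in $M$ and whose classes form a basis of $\cal L$. Surgery on them
gives a manifold $V'$ with a map to $M$ of degree $d$.

Let $V^\circ\subset V_1$ be the complement of open tubes around these spheres.
The groups $H_j(V_1,V^\circ)$ vanish for $j\neq k,2k$. The map
$H_k(V_1)\to H_k(V_1,V^\circ)=\Q^{r+N}$ is given by intersection with the
spheres, so it is onto. Hence $H_j(V^\circ)\cong H_j(V_1)$ for $j<k$, and
$H_k(V^\circ)\cong{\cal L}^\perp$. Up to homotopy, $V'$ is obtained from
$V^\circ$ by attaching $(k+1)$-cells along parallel copies of the spheres, and
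then $2k$-cells. So $b_j(V')=b_j(Z)$ for $j<k$, and
$H_k(V')\cong{\cal L}^\perp/{\cal L}$. By (\ref{r}),
$$
b_k(V')=b_k(V)+2N-2(r+N)\le4+2b_k(Z),
$$
which completes the proof.
\end{pf}

\subsection{The classification}

\begin{thm}\label{class}
Let $M$ be an irreducible locally symmetric manifold of noncompact type, of
dimension at least 5, which is not complex hyperbolic. If $M$ is real hyperbolic
of even dimension, assume that it is virtually special, as it is when
arithmetic. Then the following are equivalent:
\begin{enumerate}
\item $\beta_{M'}$ is unbounded for some finite cover $M'$ of $M$;
\item $\beta_{M'}(d)/d\to|\chi(M')|>0$ for some finite cover $M'$ of $M$;
\item $M$ is real hyperbolic of even dimension.
\end{enumerate}
\end{thm}

\begin{pf}
Condition 3 implies condition 2 by Corollary \ref{limit} and the proof of
Theorem \ref{hyp}, and condition 2 clearly implies condition 1. Suppose that
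condition 3 fails. If $M$ is real hyperbolic, then its dimension is odd.
Otherwise every finite cover of $M$ has $b_1=0$. This follows from property (T)
in the quaternionic and octonionic cases, and from the normal subgroup theorem
in higher rank \cite{Ma}. In all these cases Theorem \ref{bounded} shows that
condition 1 fails.
\end{pf}

When the rational homology stays bounded, the growth predicted by the twisted
signature appears as torsion.

\begin{cor}
Let $M$ be a locally symmetric manifold of noncompact type and dimension
$2k\ge6$, with $\chi(M)\ne0$ and $b_1(M)=0$, and suppose that $\pi_1(M)$ is
residually $p$. Then there are a constant $\kappa$ and maps $V_d\to M$ of every
degree $d\ge1$ such that $\sum_jb_j(V_d)\le\kappa$. For any such maps, the
$p$-torsion subgroup of $H_k(V_d;\Z)$ needs at least
$\frac12(d\,|\chi(M)|-\kappa)$ generators.
\end{cor}

\begin{pf}
The maps exist by Theorem \ref{bounded}. Let $t$ be the minimal number of
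generators of the $p$-torsion subgroup. By duality, $H_k(V_d;\Z)$ and
$H_{k-1}(V_d;\Z)$ have isomorphic torsion subgroups. So
$\dim H_k(V_d;\F_p)=b_k(V_d)+2t$, and we apply part 1 of Theorem \ref{main}.
\end{pf}

A finitely generated linear group in characteristic zero is virtually residually
$p$ for all but finitely many $p$. The corollary therefore applies to suitable
finite covers of every irreducible compact quotient of a product of three or
more hyperbolic planes.

Our results leave three cases open. The surgery in Theorem \ref{bounded} does
not work in dimension 4. Theorem \ref{hyp} does not cover even dimensional
hyperbolic manifolds which are not virtually special, if any exist. Finally, a
complex hyperbolic manifold with $b_1>0$ lies outside the scope of Theorem
\ref{bounded}, and we do not know whether Theorem \ref{main} applies rationally
to any of its finite covers.

\begin{prob}
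Does every complex hyperbolic manifold with $b_1>0$ have a finite cover $M$ for
which $(*)$ holds?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, Criteria for virtual fibering, {\em J. Topol.} {\bf 1}
(2008).

\bibitem{At} M. F. Atiyah, The signature of fibre-bundles, in {\em Global
Analysis (Papers in Honor of K. Kodaira)}, Univ. Tokyo Press, 1969.

\bibitem{BHW} N. Bergeron, F. Haglund and D. Wise, Hyperplane sections in
arithmetic hyperbolic manifolds, {\em J. London Math. Soc.} {\bf 83} (2011).

\bibitem{BLLS} N. Bergeron, P. Linnell, W. L\"uck and R. Sauer, On the growth of
Betti numbers in $p$-adic analytic towers, {\em Groups Geom. Dyn.} {\bf 8}
(2014).

\bibitem{Bo} A. Borel, The $L^2$-cohomology of negatively curved Riemannian
symmetric spaces, {\em Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 10} (1985).

\bibitem{BJ} J. Boschheidgen and A. Jaikin-Zapirain, Twisted $L^2$-Betti numbers
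of sofic groups, arXiv:2201.03268.

\bibitem{CS} S. Cappell and J. Shaneson, The codimension two placement problem
and homology equivalent manifolds, {\em Ann. of Math.} {\bf 99} (1974).

\bibitem{DK} G. Duchamp and D. Krob, The lower central series of the free
partially commutative group, {\em Semigroup Forum} {\bf 45} (1992).

\bibitem{Fi} S. P. Fisher, Improved algebraic fibrings, {\em Compos. Math.}
{\bf 160} (2024).

\bibitem{Ga} A. Gaifullin, Universal realisators for homology classes,
{\em Geom. Topol.} {\bf 17} (2013).

\bibitem{Gr} M. Gromov, Positive curvature, macroscopic dimension, spectral gaps
and higher signatures, in {\em Functional Analysis on the Eve of the 21st
Century, II}, Progr. Math. 132, Birkh\"auser, 1996.

\bibitem{Gru} K. W. Gruenberg, Residual properties of infinite soluble groups,
{\em Proc. London Math. Soc.} {\bf 7} (1957).

\bibitem{Ha} J.-C. Hausmann, Manifolds with a given homology and fundamental
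group, {\em Comment. Math. Helv.} {\bf 53} (1978).

\bibitem{HV} J.-C. Hausmann and P. Vogel, The plus construction and lifting maps
from high dimensional manifolds, {\em Proc. Sympos. Pure Math.} {\bf 32}, Amer.
Math. Soc., 1978.

\bibitem{Kn} H. Kneser, Die kleinste Bedeckungszahl innerhalb einer Klasse von
Fl\"achenabbildungen, {\em Math. Ann.} {\bf 103} (1930).

\bibitem{Kr} M. Kreck, Surgery and duality, {\em Ann. of Math.} {\bf 149}
(1999).

\bibitem{L1} W. L\"uck, Approximating $L^2$-invariants by their
finite-dimensional analogues, {\em Geom. Funct. Anal.} {\bf 4} (1994).

\bibitem{L2} W. L\"uck, {\em $L^2$-Invariants: Theory and Applications to
Geometry and $K$-Theory}, Springer, 2002.

\bibitem{Lu} G. Lusztig, Novikov's higher signature and families of elliptic
operators, {\em J. Differential Geom.} {\bf 7} (1972).

\bibitem{Ma} G. A. Margulis, {\em Discrete Subgroups of Semisimple Lie Groups},
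Springer, 1991.

\bibitem{Me} W. Meyer, Die Signatur von lokalen Koeffizientensystemen und
Faserb\"undeln, {\em Bonner Math. Schriften} {\bf 53} (1972).

\bibitem{Wa} C. T. C. Wall, {\em Surgery on Compact Manifolds}, second edition,
Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
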